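\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\claim}[2]{\par\medskip\noindent(#1) \emph{#2}\par\medskip}
\title{An elementary proof of the 64-dimensional two-distance
counterexample to Borsuk's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Abstract and introduction}

\emph{Borsuk's conjecture}, going back to a question in \cite{Bor} (1933),
says that a bounded subset of $\mathbb R^n$ of positive diameter is always a
union of $n+1$ sets of smaller diameter. Jeff Kahn and Gil Kalai refuted it in
\cite{KK} (1993). In \cite{Bon} (2014) Andriy Bondarenko obtained from the
$G_2(4)$ graph a counterexample in $\mathbb R^{65}$ with 416 points and only
two distances. By passing to a subset, Thomas Jenrich \cite{Jen} proved the
following.

\medskip\noindent\textbf{Theorem.}
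\emph{There is a two-distance set of 352 points in $\mathbb R^{64}$ whose
subsets of smaller diameter have at most 5 points. Every division of it into
parts of smaller diameter therefore has at least 71 parts.}
\medskip

(A computer check giving 72 is quoted from \cite{Bon} in \cite{Jen}. That
figure is proved neither in \cite{Jen} nor here.)

Jenrich's proof uses a computer. In \cite{JB} (2014) he and Andries Brouwer
replaced the computation by an appeal to the Suzuki graph, its
distance-transitive triple cover \cite{Soi}, and the theory of tight
distance-regular graphs \cite{JKT}. Both proofs take the existence and strong
regularity of the $G_2(4)$ graph as known. Both also use Bondarenko's bound on
its cliques, which rests on identifying the successive local graphs as the
Hall--Janko, $U_3(3)$ and co-Heawood graphs. In 2026, counterexamples appeared
in dimensions 63 \cite{Gri,Ji} and 9 \cite{OAI}. The set in \cite{Ji} has three
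distances and depends on the same facts about graphs, and the set in
\cite{OAI} is infinite, so neither gives the theorem.

This article proves the theorem from scratch, by linear algebra over the field
with 16 elements. We write down Bondarenko's vectors with 65 coordinates, each
of them 0 or a complex cube root of unity. The hyperplane is then given by the
condition that one coordinate be real. The bound 5 comes from the fact that 8
does not divide 12. No strong regularity, eigenvalues, facts about special
graphs or groups, or machine computations are needed.

The index set of our vectors, the orthogonal bases of a Hermitian plane, is
the known model of the $G_2(4)$ graph \cite{BHKN,Bro} that is also used in
\cite{Jen}, and the final count is that of \cite{Bon,Jen}. What is added here
is the weighting by cube roots of unity and the proof of the clique bound.
The last step of that proof is a version in characteristic 2 of the classical
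Hurwitz--Radon argument on anticommuting matrices. It was suggested by the
action of double covers of alternating groups on the Leech lattice in
Thompson's Suzuki chain (see \cite[Chapter 5]{Wil}), but uses none of that
theory.

\section{The Hermitian plane over $\F_{16}$}

Let $\F_4=\{0,1,\omega,\omega^2\}\subset\F_{16}$. For $x\in\F_{16}$ put
$\bar x=x^4$ and $N(x)=x\bar x=x^5$. The norm $N$ takes each nonzero value in
$\F_4$ five times, and the elements of norm 1 are the fifth roots of unity.
If $\zeta\ne1$ is one of these, then $\tau=\zeta+\zeta^4$ satisfies
$\tau^2+\tau+1=0$, and squaring $\zeta$ squares $\tau$. Hence:

\claim{1}{On the four fifth roots of unity $\zeta\ne1$, the expression
$N(1+\zeta)=\zeta+\bar\zeta$ takes each of the values $\omega,\omega^2$ twice.
In particular, three elements of norm 1 never have sum 0.}

Give $V=\F_{16}^3$ the form $h(u,v)=\sum u_i\bar v_i$. A \emph{point} is one of
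the 273 one-dimensional subspaces. A vector $v\ne0$, or its point, is
\emph{isotropic} if $h(v,v)=0$. A \emph{frame} is a set of three pairwise
orthogonal nonisotropic points. We represent a frame by an orthonormal basis,
whose vectors we may permute and multiply by fifth roots of unity.

In an orthonormal basis, the norms of the coordinates of an isotropic vector
have sum 0. Up to order they are therefore
\[
(0,t,t)\ \text{ with } t\neq0,\qquad\text{or}\qquad(1,\omega,\omega^2).
\]
The first kind gives $3\cdot5=15$ points and the second $6\cdot5^3/15=50$. So
65 points are isotropic and 208 are not. A nonisotropic point lies in a frame,
and is thus orthogonal to $17-5=12$ nonisotropic points. As two points of a
frame determine the third, there are $208\cdot12/6=416$ frames.

\section{A construction of 416 vectors}

Let $T$ be a frame and $v$ an isotropic vector. Put $t_T(v)=t$ if the
coordinates of $v$ in $T$ have norms $0,t,t$, and $t_T(v)=0$ otherwise. Then
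$t_T(\lambda v)=N(\lambda)t_T(v)$. Define $\chi:\F_4\to\mathbb C$ by
$\chi(0)=0$ and $\chi(\omega^k)=e^{2\pi ik/3}$. Choose vectors
$v_1,\dots,v_{65}$ spanning the isotropic points, and set
\[
y_T=\bigl(\chi(t_T(v_1)),\dots,\chi(t_T(v_{65}))\bigr)\in\mathbb C^{65}.
\]
For the usual Hermitian inner product we have $\langle y_T,y_T\rangle=15$.

\claim{2}{For different frames $S,T$, the number $\langle y_S,y_T\rangle$ is
$-1$ or $3$.}

To prove this, let $(a_i)$ and $(b_j)$ be orthonormal bases for $S$ and $T$.
Call an isotropic point \emph{common} if it is orthogonal to some $a_i$ and
some $b_j$; these $i$ and $j$ are then unique. The inner product is the sum of
$\chi(t_S(v)/t_T(v))$ over the common points, where $v$ may be any vector
spanning the point.

Suppose first that the frames share a point, say $a_3=b_3$. The two nonzero
coordinates of $a_1$ have norms with sum 1, so we may assume
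$a_1=\omega b_1+\omega^2b_2$. For $i,j\le2$, only the nonisotropic point of
$b_3$ is orthogonal to both $a_i$ and $b_j$. So the common points are given by
$v=b_1+\zeta b_2$ with $\zeta^5=1$. Here $t_T(v)=1$ and
$t_S(v)=N(\omega+\zeta\omega^2)=1+\zeta+\bar\zeta$. By (1) the sum is
$1+2\chi(\omega)+2\chi(\omega^2)=-1$.

Now suppose that they share no point, and consider the matrix $M$ with entries
$m_{ij}=N(h(a_i,b_j))$. Its rows and columns have sum 1, and none has two
zeros. So each is, up to order, $(0,\omega,\omega^2)$ or $(1,t,t)$ with
$t\ne0$.

The point orthogonal to $a_i$ and $b_j$ is isotropic iff it lies in their span,
that is, iff their Gram determinant $1+m_{ij}$ vanishes. It is then spanned by
$v=a_i+h(a_i,b_j)b_j$, so that $t_T(v)=m_{ik}$ for $k\ne j$ and
$t_S(v)=m_{kj}$ for $k\ne i$. Thus the common points correspond to the entries
1 of $M$, and such an entry, with row $(1,r,r)$ and column $(1,c,c)$ up to
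order, contributes $\chi(c/r)$.

Up to the order of rows and columns, $M$ is one of
\[
\begin{pmatrix}0&\omega&\omega^2\\ \omega&\omega&1\\ \omega^2&1&\omega^2\end{pmatrix},
\quad
\begin{pmatrix}1&1&1\\1&t&t\\1&t&t\end{pmatrix},
\quad
\begin{pmatrix}1&t&t\\t&1&t\\t&t&1\end{pmatrix},
\qquad t\in\{\omega,\omega^2\}.
\]
Indeed, if $M$ has a zero, arrange its first row and column as on the left.
Then $h(a_1,a_2)=0$ gives $\omega m_{22}=\omega^2m_{23}$, and the row and
column sums determine the rest. If $M$ has no zero, each row and column has
either no entry different from 1 or exactly two, which are equal. Such entries
exist, by (1) and $h(a_1,a_2)=0$. As edges between rows and columns they form a
cycle of length 4 or 6, and this gives the other two matrices.

The three matrices yield the sums
\[
\chi(\omega)+\chi(\omega^2)=-1,\qquad 1+2\chi(t)+2\chi(t^{-1})=-1,\qquad
1+1+1=3.
\]
This proves (2). We call $S$ and $T$ \emph{adjacent} if
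$\langle y_S,y_T\rangle=3$.

\claim{3}{If $S$ and $T$ are adjacent, then $T$ has an orthonormal basis of
determinant 1 in which the points of $S$ are spanned by $(\theta,1,1)$,
$(1,\theta,1)$, $(1,1,\theta)$, where $\bar\theta=\theta+1$ and
$N(\theta)\in\{\omega,\omega^2\}$.}

In this case $M$ is the third matrix. Multiplying $b_1$ and $b_2$ by fifth
roots of unity, we make $a_1$ and $a_2$ proportional to $(\theta,1,1)$ and
$(1,\eta,1)$, with $N(\theta)=N(\eta)=1/t$. Orthogonality gives
$\bar\eta=\theta+1$. Hence $N(\theta+1)=N(\theta)$, which means
$\bar\theta=\theta+1$. So $\eta=\theta$, and $(1,1,\theta)$ is orthogonal to
both vectors. Finally, $\det(b_1,b_2,b_3)$ has norm 1, and we can make it 1 by
multiplying all $b_j$ by the same fifth root of unity.

\section{An involution for each adjacent pair}

To a frame $S$ with basis $(a_i)$ we attach the cubic form
\[
F_S(v)=h(v,a_1)\,h(v,a_2)\,h(v,a_3)\,\big/\;\overline{\det(a_1,a_2,a_3)}.
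\]
It does not depend on the order or scaling of the $a_i$. Let $x_1,x_2,x_3$ be
the coordinates in any orthonormal basis of determinant 1. The coefficient of
$x_1x_2x_3$ in $F_S$ is 1, since permanent and determinant agree in
characteristic 2. So for any two frames, $F=F_S+F_T$ involves only monomials
$x_i^2x_j$ (with $i=j$ allowed), and $F(u+v)+F(u)+F(v)$ is additive in each of
$u$ and $v$.

Let $\Tr:\F_{16}\to\F_2$ be the trace. As $\Tr h$ is a nondegenerate
$\F_2$-bilinear form, there is a unique $\F_2$-linear map $D_{ST}:V\to V$ with
\[
\Tr\bigl(F(u+v)+F(u)+F(v)\bigr)=\Tr h(u,D_{ST}v)\qquad(u,v\in V).
\]
The first two identities below are immediate. The third follows from
$F(\omega v)=F(v)$ and $\bar\omega=\omega$.

\claim{4}{For all frames $R,S,T$ we have $D_{ST}=D_{TS}$,
$D_{RS}+D_{ST}=D_{RT}$ and $\omega D_{ST}\,\omega=D_{ST}$.}

\claim{5}{If $S$ and $T$ are adjacent, then $D_{ST}^2=1$.}

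For the proof of (5), consider first the form $\beta x^3$ in one variable, and
put $d_\beta(x)=\beta^2x^2+\beta^4x^8$. From $\Tr z=\Tr z^8$ and $z^{16}=z$ we
get
\[
\Tr\bigl(\beta(u^2x+ux^2)\bigr)=\Tr\bigl(u\,\overline{d_\beta(x)}\bigr),
\qquad
d_\beta(d_\beta(x))=(\beta^5+\beta^{10})\,x.
\]
So $d_\beta$ is the map belonging to $\beta x^3$, and $d_\beta^2=1$ whenever
$N(\beta)\in\{\omega,\omega^2\}$.

Now take the coordinates of (3), and put $s=x_1+x_2+x_3$ and $w_i=x_i+s$. This
identifies $V$ with the space of quadruples $(w_1,w_2,w_3,s)$ with
$\sum w_i=0$, on which $h$ becomes $\sum w_i\bar w_i'+s\bar s'$. With
$e=x_1x_2+x_2x_3+x_3x_1$ we have $\sum w_i^3=w_1w_2w_3=se+x_1x_2x_3$.
Further, $F_T=x_1x_2x_3$, and $F_S$ is proportional to
\begin{align*}
\prod(s+\theta x_i)&=(1+\theta)s^3+\theta^2se+\theta^3x_1x_2x_3\\
&=(1+\theta)s^3+\theta^2\sum w_i^3+\theta^2(1+\theta)x_1x_2x_3.
\end{align*}
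Cubes of linear forms have no term $x_1x_2x_3$, so
\[
F_S+F_T=\beta(w_1^3+w_2^3+w_3^3)+\gamma s^3,\qquad
\beta=1/\bar\theta,\quad\gamma=1/\theta^2.
\]
The additive map
\[
(w_1,w_2,w_3,s)\mapsto
\bigl(d_\beta(w_1),d_\beta(w_2),d_\beta(w_3),d_\gamma(s)\bigr)
\]
preserves the condition $\sum w_i=0$, so by uniqueness it is $D_{ST}$. Both
$\beta$ and $\gamma$ have norm in $\{\omega,\omega^2\}$, and (5) follows.

\section{The size of the cliques}

\claim{6}{No six frames are pairwise adjacent.}

Write $[P,Q]=PQ+QP$. We use the following observation. If $P,Q$ are linear
maps of a finite $\F_2$-space with $P^2=1$ and $[P,Q]=1$, then the fixed space
of $P$ has exactly half the dimension. Indeed, $E=P+1$ satisfies $E^2=0$ and
$EQ+QE=1$, so its kernel equals its image.

Suppose that six frames, numbered $1,\dots,6$, are pairwise adjacent. For
different $i,j,k,l$, statements (4) and (5) give
\begin{align*}
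[D_{ij},D_{jk}]&=D_{ik}^2+D_{ij}^2+D_{jk}^2=1,\\
[D_{ij},D_{kl}]&=[D_{ij},D_{jk}]+[D_{ij},D_{jl}]=0.
\end{align*}
Therefore $Z=D_{12}+D_{34}+D_{56}$ satisfies $Z^2=1$ and commutes with
$D_{12}$, $D_{23}$, $D_{45}$ and $D_{56}$. By (4) we also have
$Z\omega=\omega^2Z$, so $[Z,\omega Z]=\omega^2+\omega=1$.

The dimension of $V$ over $\F_2$ is 12. We apply the observation three times.
The pair $(Z,\omega Z)$ shows that the fixed space $V_1$ of $Z$ has dimension 6.
The pair $(D_{12},D_{23})$ acts on $V_1$, so the fixed space $V_2$ of $D_{12}$
in $V_1$ has dimension 3. The pair $(D_{45},D_{56})$ commutes with $Z$ and
$D_{12}$ and thus acts on $V_2$, so $\dim V_2$ is even. This contradiction
proves (6).

\section{A division of the frames}

\claim{7}{For each isotropic vector $v$ and each nonzero $t\in\F_4$, exactly 32
frames $T$ have $t_T(v)=t$.}

By scaling $v$ we may assume $t=1$. The frames in question then correspond to
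the unordered orthonormal pairs with sum $v$, namely the two nonzero components
of $v$. These are the pairs $\{a,v+a\}$ with $h(a,v)=h(a,a)=1$. The 256
solutions of $h(a,v)=1$ form 16 cosets $u+\F_{16}v$. In each of them,
\[
h(u+\lambda v,u+\lambda v)=h(u,u)+\lambda+\bar\lambda
\]
equals 1 for exactly four $\lambda$. This gives 64 vectors $a$, hence 32 pairs.

Consequently the first coordinate of $y_T$ equals each cube root of unity for
32 frames, and is 0 for the remaining 320.

\section{The 64-dimensional counterexample}

Let $W$ be the \emph{real} span of the $y_T$. By (2), the Hermitian inner
product is real on $W$. An orthonormal basis of the Euclidean space $W$ is
therefore orthonormal in $\mathbb C^{65}$, and so $\dim_{\mathbb R}W\le65$. Put
\[
X=\{\,y_T:\ \text{the first coordinate of $y_T$ is real}\,\}.
\]
By (7), the imaginary part of the first coordinate is a nonzero linear
functional on $W$. Its kernel contains $X$ and has dimension at most 64.

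For different frames, (2) gives
\[
\|y_S-y_T\|^2=\begin{cases}24&\text{if $S$ and $T$ are adjacent,}\\
32&\text{otherwise.}\end{cases}
\]
In particular the $y_T$ are distinct, and $|X|=320+32=352$. By (6), any six
points of $X$ include two at distance $\sqrt{32}$, which is thus the diameter.
The other distance occurs too, since an equilateral set in $\mathbb R^{64}$ has
at most 65 points. A part of smaller diameter has at most 5 points, and
$70\cdot5<352$. The theorem is proved.

\medskip
Although the proof does not need it, $X$ is Jenrich's set up to similarity. In
the proof of (2), exactly the adjacent pairs have three common points, and this
is the adjacency of the $G_2(4)$ graph in \cite{Bro}. The vectors of adjacent
frames agree at those three points. So the three classes of 32 frames are
mutually nonadjacent, and they are the components $B_1,B_2,B_3$ found in
\cite{Jen}.

\section{A 63-dimensional consequence}

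The one-point extension described in \cite{Ji} now has a self-contained proof
as well. By (7), the first coordinate maps $W$ onto $\mathbb C$. Its kernel
$W_0$ has dimension at most 63 and contains 320 of the vectors $y_T$. Let $u$
be the orthogonal projection to $W_0$ of some $y_R\notin W_0$. For
$y_T\in W_0$ we have $\langle u,y_T\rangle=\langle y_R,y_T\rangle\in\{-1,3\}$.

Choose $\lambda>0$ with $\|\lambda u\|^2+2\lambda=17$. Then
$\|\lambda u-y_T\|^2$ is $32-8\lambda$ if $R$ and $T$ are adjacent, and 32
otherwise. The point $\lambda u$ is new, since $\lambda u=y_T$ would force
$\lambda=1$ and $\langle u,y_T\rangle=15$. By (6), these 321 points of $W_0$
need at least 65 parts of smaller diameter.

\begin{thebibliography}{00}

\bibitem{Bor}
Karol Borsuk, \emph{Drei S\"atze \"uber die $n$-dimensionale euklidische
Sph\"are}, Fund. Math. 20 (1933), 177--190.

\bibitem{KK}
Jeff Kahn, Gil Kalai, \emph{A counterexample to Borsuk's conjecture},
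Bull. Amer. Math. Soc. 29 (1993), 60--62.

\bibitem{Bon}
Andriy Bondarenko, \emph{On Borsuk's conjecture for two-distance sets},
Discrete Comput. Geom. 51 (2014), 509--515; arXiv:1305.2584.

\bibitem{Jen}
Thomas Jenrich, \emph{A 64-dimensional two-distance counterexample to Borsuk's
conjecture}, arXiv:1308.0206 (2013, revised 2014).

\bibitem{JB}
Thomas Jenrich, Andries E. Brouwer, \emph{A 64-dimensional counterexample to
Borsuk's conjecture}, Electron. J. Combin. 21(4) (2014), P4.29.

\bibitem{Soi}
Leonard H. Soicher, \emph{Three new distance-regular graphs},
European J. Combin. 14 (1993), 501--505.

\bibitem{JKT}
Aleksandar Juri\v{s}i\'c, Jack Koolen, Paul Terwilliger,
\emph{Tight distance-regular graphs}, J. Algebraic Combin. 12 (2000), 163--197.

\bibitem{Gri}
Grinsztajn, \emph{A 63-dimensional counterexample to Borsuk's conjecture},
preprint, 2026,
\texttt{https://github.com/maaxgrin/borsuk-63-counterexample}.

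\bibitem{Ji}
Yibo Ji (submitter), \emph{An AI-generated counterexample to Borsuk's problem
in dimension 63}, arXiv:2608.12561 (2026).

\bibitem{OAI}
OpenAI, \emph{A nine-dimensional counterexample to Borsuk's covering
assertion}, preprint, September 2026, \texttt{https://github.com/openai/math}.

\bibitem{BHKN}
Andries E. Brouwer, Naoyuki Horiguchi, Masaaki Kitazume, Hiroyuki Nakasora,
\emph{A construction of the sporadic Suzuki graph from $U_3(4)$},
J. Combin. Theory Ser. A 116 (2009), 1056--1062.

\bibitem{Bro}
Andries E. Brouwer, \emph{$G_2(4)$ graph},
\texttt{https://aeb.win.tue.nl/graphs/G24.html}.

\bibitem{Wil}
Robert A. Wilson, \emph{The Finite Simple Groups}, Graduate Texts in
Mathematics 251, Springer, 2009.

\end{thebibliography}
\end{document}
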